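\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}
\pagestyle{plain}
\title{Presenting the cohomology of a Schubert variety:\\ A dichotomy for short presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

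\begin{abstract}
The cohomology ring of a flag manifold has a short presentation [A.~Borel, 1953]. So does that of a Schubert variety whose permutation avoids four patterns [V.~Gasharov--V.~Reiner, 2002], whereas one explicit family of Schubert varieties needs exponentially many relations [A.~St.~Dizier--A.~Yong, 2022]. We locate the transition. In every classical Lie type, the number of relations needed on a pattern-closed class is either $n^{O(\log n)}$ or exponential. In type $A$, it is exponential exactly when the class contains arbitrarily large inflations of a Gasharov--Reiner pattern, and the logarithm cannot be removed. A random permutation needs $2^{n/2-o(n)}$ relations, which matches the worst case. Our proofs use localization in equivariant cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a connected complex reductive group, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. For $G=GL_n$, the points of $G/B$ are the complete flags in $\mathbb C^n$, and $W=S_n$. Cohomology has rational coefficients unless we say otherwise. By a 1953 theorem of A.~Borel \cite{Borel}, $H^*(G/B)$ is a complete intersection. For $GL_n$ it is $\QQ[x_1,\ldots,x_n]$ modulo the $n$ elementary symmetric polynomials.

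Each $w\in W$ indexes a Schubert variety $X_w\subseteq G/B$ and a Schubert class $\sigma_w$. Restriction to $X_w$ gives
\[H^*(X_w)\cong H^*(G/B)/I_w,\qquad I_w=\mathrm{Span}\{\sigma_u\mid u\not\leq w\},\]
where $\leq$ is Bruhat order. Let $\mu(w)$ be the least number of generators of the ideal $I_w$. This number is essentially intrinsic. The difference between the numbers of relations and of generators in a minimal presentation of a local ring is an invariant \cite[\S2.3]{BH}, so every presentation of the algebra $H^*(X_w)$ has at least $\mu(w)-\dim T$ relations.

In 1992, E.~Akyildiz--A.~Lascoux--P.~Pragacz \cite{ALP} showed that for $w\in S_n$ the grassmannian classes in $I_w$ generate it. In 2002, V.~Gasharov--V.~Reiner \cite{GR} proved that $\mu(w)\leq n^2$ when $X_w$ is \emph{defined by inclusions}. They also proved that this property of $X_w$ is equivalent to $w$ avoiding the patterns
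\begin{equation}\label{eqn:four}
4231,\qquad 35142,\qquad 42513,\qquad 351624.
\end{equation}
In 2011, V.~Reiner--A.~Woo--A.~Yong \cite{RWY} wrote $I_w$ as a sum of \emph{basic ideals}, one for each essential rank condition on $X_w$, and listed generators for each summand. A.~St.~Dizier--A.~Yong \cite{SY} proved that this list is minimal. Hence some $X_w$ cut out by a single rank condition need about $2^{n/2}/\sqrt n$ relations, and short presentations, meaning those of polynomial size, do not always exist. More recently, A.~Adams-Jessmore--S.~Griffin--T.~Ryan \cite{AGR} characterized the $w$ for which $I_w$ is generated by squarefree monomials.

These results describe two extremes, and they leave the following question open:
\begin{center}
\emph{Which Schubert varieties have short presentations?}
\end{center}

\subsection{The main results}
A \emph{pattern class} is a set $\mathcal P$ of permutations (type $A$), signed permutations (types $B$ and $C$) or even signed permutations (type $D$) that contains every pattern, of the same kind, of each of its members. Let $\mu_{\mathcal P}(n)$ be the largest value of $\mu$ on the members of size $n$.

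\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every pattern class $\mathcal P$ of type $A$, $B$, $C$ or $D$ satisfies one of the following:
\begin{enumerate}
\item $\mu_{\mathcal P}(n)\leq n^{O(\log n)}$;
\item $\mu_{\mathcal P}(n)\geq 2^{cn}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

In each type, the second case occurs exactly when $\mathcal P$ contains arbitrarily large obstructions from an explicit list. For types $B$, $C$ and $D$ the list is Definition~\ref{def:obstruction}. For type $A$ it comes from (\ref{eqn:four}). A \emph{$d$-inflation} of $\pi\in S_k$ in $w$ is a sequence of $k$ \emph{blocks}, each made of $d$ entries of $w$, such that one entry from each block, taken in order, always forms an occurrence of $\pi$. Let $d(w)\geq0$ be the largest $d$ such that $w$ contains a $d$-inflation of a pattern in (\ref{eqn:four}). Thus Gasharov and Reiner treated the case $d(w)=0$.

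\begin{theorem}\label{thm:A}
There is an absolute constant $c'$ such that every $w\in S_n$, $n\geq2$, with $d=d(w)$ satisfies
\[\binom{2d}{d-1}\leq\mu(w)\leq n^{c'(d+1)\log n}.\]
For infinitely many $n$ there is a $w\in S_n$ with $d(w)\leq1$ and $\mu(w)\geq n^{(1/4-o(1))\log_2n}$.
\end{theorem}

So the first alternative of Theorem~\ref{thm:main} cannot be improved. For a single permutation we can be more precise. Definition~\ref{def:shape} attaches a Young diagram to each rank condition on $X_w$. Let $\kappa(w)$ be the largest number of subdiagrams of any one of these diagrams. It can be computed in polynomial time.

\begin{theorem}\label{thm:kappa}
If $w\in S_n$ is not the longest element, then $\kappa(w)\leq\mu(w)\leq n^3\kappa(w)$.
\end{theorem}

Hence an arbitrary family of type $A$ Schubert varieties has short presentations if and only if $\kappa$ is polynomially bounded on it. Such families are rare.

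\begin{theorem}\label{thm:random}
Every $w\in S_n$ has $\mu(w)\leq n^32^{n/2}$. With probability tending to $1$, a uniformly random $w\in S_n$ has
\[\mu(w)\geq2^{\,n/2-O(\sqrt{n\log n})},\]
and a uniformly random element of type $B_n$, $C_n$ or $D_n$ has $\mu(w)\geq2^{\,n/4-O(\sqrt{n\log n})}$.
\end{theorem}

\subsection{Organization}
Lower bounds come from semicontinuity. The equivariant version of $I_w$ is the ideal of a subspace arrangement, and its localizations are the corresponding ideals for cosets of parabolic subgroups (Section~\ref{sec:local}). This is an analogue for relations of the pattern inequality of S.~Billey--T.~Braden \cite{BB} for Kazhdan--Lusztig polynomials; see \cite{AS} for the pattern map in equivariant cohomology. It also gives a short new proof of the theorem of \cite{SY}.

Upper bounds come from the observation that a rank condition costs few relations when it almost follows from a condition that is almost an inclusion. In Section~\ref{sec:shape} we make this precise and prove Theorem~\ref{thm:kappa}. We use supersymmetric Schur functions there in the way that Pragacz \cite{Pragacz} used them for degeneracy loci. In Section~\ref{sec:inflations} we show that a condition without this property produces an inflation, which proves Theorem~\ref{thm:A}. Section~\ref{sec:classical} treats types $B$, $C$ and $D$. Theorems~\ref{thm:main} and~\ref{thm:random} are deduced in Section~\ref{sec:conclusion}.

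\section{Localization}\label{sec:local}

\subsection{Points and nodes}
We draw $u\in S_n$ as the set of points $(i,u(i))$, and call $i$ the \emph{position} and $u(i)$ the \emph{value} of the point. When we say that one set of points is left of, or above, another, we mean this for all pairs of points. A \emph{node} is a pair $z=(r,s)$ with $0\leq r,s\leq n$. It divides the points into four quadrants:
\[\begin{array}{c|cc}
&\text{position}\leq r&\text{position}>r\\ \hline
\text{value}>s&\sB_u(z)&\sD_u(z)\\
\text{value}\leq s&\sA_u(z)&\sC_u(z)
\end{array}\]
Put
\[t_u(z)=|\sA_u(z)|,\qquad h_u(z)=\min(|\sB_u(z)|,|\sC_u(z)|)=\min(r,s)-t_u(z).\]
Then $u\leq w$ if and only if $t_u(z)\geq t_w(z)$ for all $z$. This \emph{rank condition} at $z$ is an inclusion of subspaces when $h_w(z)=0$.

To \emph{exchange} two points is to exchange their values. Exchanging an inversion lowers $u$ in Bruhat order. It adds $1$ to $t_u(z)$ if the two points lie in $\sB_u(z)$ and $\sC_u(z)$, and otherwise it preserves $t_u(z)$.

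For a second node $z'=(r',s')$, define the \emph{slack}
\[\delta_u(z',z)=t_u(z)-t_u(z')+(r'-r)_++(s'-s)_+,\]
where $a_+=\max(a,0)$. The definition gives
\begin{equation}\label{eqn:triangle}
\begin{gathered}
\delta_u(z'',z)\leq\delta_u(z'',z')+\delta_u(z',z),\\
\delta_u(z',z)+\delta_u(z,z')=|r-r'|+|s-s'|.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Q}
The formal sum of points
\[\sQ_u=\sA_u(z)-\sA_u(z')+\{\text{position in }(r,r']\}+\{\text{value in }(s,s']\}\]
is a multiset of size $\delta_u(z',z)$. It contains each of the sets
\[\sA_u(z)\setminus\sA_u(z'),\quad\sB_u(z')\setminus\sB_u(z),\quad\sC_u(z')\setminus\sC_u(z),\quad\sD_u(z)\setminus\sD_u(z').\]
\end{lemma}
\begin{proof}
A point of $\sA_u(z')\setminus\sA_u(z)$ is counted by one of the last two terms, so no multiplicity is negative. A point of the first three listed sets is not in $\sA_u(z')$ and is counted by some positive term. A point of the fourth is counted by one of the last two terms, and by both if it lies in $\sA_u(z')$.
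\end{proof}

In particular $\delta_u\geq0$. So the rank condition of $w$ at $z'$ forces $t_u(z)\geq t_w(z)-\delta_w(z',z)$. By (\ref{eqn:triangle}), the relation $\delta_w(z',z)=0$ is a partial order on nodes.

\subsection{Ideals of lower sets}
Let $G$ be arbitrary again. Let $\mathfrak t$ be the rational span of the cocharacters of $T$, and let $S=\QQ[x,y]$ be the ring of polynomials on $\mathfrak t\times\mathfrak t$, with homogeneous maximal ideal $\mm$. For $u\in W$ put $\Gamma_u=\{(\xi,u\xi)\}$. For $Y\subseteq W$, let $\mathcal I(Y)$ be the ideal of $\bigcup_{u\in Y}\Gamma_u$.

We use the following standard facts \cite{AF,GM}. The ring $S/\mathcal I(W)$ is $H_T^*(G/B)$, and restriction to $\Gamma_u$ is restriction to the fixed point $u$. The equivariant Schubert classes $\sigma_u^T$ form a $\QQ[y]$-basis and reduce to the $\sigma_u$ modulo $y$. The class $\sigma_u^T$ is nonzero on $\Gamma_u$, and it vanishes on $\Gamma_v$ unless $v\geq u$.

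Let $Y$ be a lower set in Bruhat order. By these facts,
\[M_Y:=\mathcal I(Y)/\mathcal I(W)=\bigoplus_{u\notin Y}\QQ[y]\,\sigma_u^T.\]
Therefore $M_{Y\cap Y'}=M_Y+M_{Y'}$, and intersections of these modules distribute over sums. Put $\mu(Y)=\dim M_Y/\mm M_Y$. By Nakayama's lemma this is the least number of generators of $M_Y$, and also of $I_Y=\mathrm{Span}\{\sigma_u\mid u\notin Y\}$. Thus $\mu(w)=\mu(\{u\mid u\leq w\})$.

Let $W'\subseteq W$ be a parabolic subgroup, not necessarily standard. It is the Weyl group of a Levi subgroup containing $T$, whose positive roots we take to be positive for $G$. Each coset of $W'$ contains a unique $c$ that keeps those roots positive. If $v\leq v'$ in $W'$, then $cv\leq cv'$ in $W$ \cite[\S2]{BB}. We call the order transported from $W'$ the \emph{coset order} on $cW'$.

\begin{theorem}\label{thm:local}
Let $Y\subseteq W$ be a lower set and put $Y'=\{v\in W'\mid cv\in Y\}$. Then $\mu(Y)\geq\mu(Y')$. In particular, $\mu(Y)$ is at least the number of elements of $cW'\setminus Y$ that are minimal in that set for the coset order.
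\end{theorem}
\begin{proof}
Choose $\xi\in\mathfrak t$ with stabilizer $W'$. The point $P=(\xi,c\xi)$ lies on $\Gamma_u$ exactly when $u\in cW'$. The affine automorphism $(\xi',\eta')\mapsto P+(\xi',c\eta')$ takes the origin to $P$, and it takes $\Gamma_v$ to $\Gamma_{cv}$ for each $v\in W'$. So it identifies the localization of $M_{Y'}$ at the origin with that of $M_Y$ at $P$. The former needs $\mu(Y')$ generators, and the latter is generated by $\mu(Y)$ elements.

By Chevalley's formula, a class of positive degree multiplies $I_{Y'}$ into the span of the $\sigma_v$ with $v$ not minimal in $W'\setminus Y'$. This gives the last statement.
\end{proof}

\begin{corollary}\label{cor:monotone}
If $w\in S_n$ contains the pattern $\pi$, then $\mu(w)\geq\mu(\pi)$.
\end{corollary}
\begin{proof}
Take the coset of all rearrangements of an occurrence of $\pi$. The other points contribute equally to all rank functions on this coset. Hence $Y'=\{v\mid v\leq\pi\}$.
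\end{proof}

\begin{example}\label{exp:SY}
Consider the basic ideal $I_Y$, where $Y=\{u\mid t_u(r,s)\geq t\}\neq S_n$. Put $g=\min(r,s,n-r,n-s)$ and $b=\min(r,s)-t+1$. Take $g$ disjoint transpositions, each of which exchanges a number at most $\min(r,s)$ with a number greater than $\max(r,s)$. They generate a parabolic subgroup whose Bruhat order is Boolean. A product of $k$ of them lies outside $Y$ exactly when $k\geq b$. So $\mu(Y)\geq\binom gb$. The generating set of \cite[Theorem~4.8]{RWY} has exactly $\binom gb$ elements, and we recover the main theorem of \cite{SY}.
\end{example}

\subsection{Alphabets}
For $u\in S_n$, the subspace $\Gamma_u$ is given by $x_i=y_{u(i)}$. We call this linear form the \emph{weight} of the point $(i,u(i))$, and we regard a multiset of points as the alphabet of its weights. A signed sum of variables that does not depend on $u$ is a \emph{constant} alphabet. Thus $\sB_u(z)$, $\sC_u(z)$ and $-\sA_u(z)$ differ by constants.

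Let $\sP$ and $\sQ$ be alphabets with $p$ and $q$ letters. The Schur function $s_\rho(\sP-\sQ)$ vanishes if $\rho$ contains the cell $(p+1,q+1)$, in row $p+1$ and column $q+1$. If instead $\rho$ consists of the rectangle $q^p$, a partition $\alpha$ to its right and a partition $\beta$ below it, then
\begin{equation}\label{eqn:factor}
s_\rho(\sP-\sQ)=s_\alpha(\sP)\,s_\beta(-\sQ)\prod_{a\in\sP,\ b\in\sQ}(a-b).
\end{equation}
See \cite[I.3, Example~23]{Macdonald} for both facts.

For $O\subseteq S_n$, let $R_z(O)$ be the ring of functions on $\coprod_{u\in O}\Gamma_u$ generated by $S$ and the symmetric functions of $\sB_u(z)$. It is spanned over $S$ by the functions $s_\nu(\sB_u(z))$, which we abbreviate to $s_\nu$.

\begin{lemma}\label{lem:vanish}
Suppose that $h_u(z')<i$ and $\delta_u(z',z)<j$ for all $u\in O$. Then $s_\nu\in\mm R_z(O)$ whenever $\nu$ contains the cell $(i,j)$.
\end{lemma}
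\begin{proof}
Let $\sP_u=\sB_u(z')$ if $r'\leq s'$, and $\sP_u=\sC_u(z')$ otherwise. It has $h_u(z')$ letters. With $\sQ_u$ as in Lemma~\ref{lem:Q}, the alphabet $\sP_u-\sQ_u$ differs from $\sB_u(z)$ by a constant. So $s_\nu\equiv s_\nu(\sP_u-\sQ_u)=0$ modulo $\mm R_z(O)$.
\end{proof}

\section{The shape of a rank condition}\label{sec:shape}

Fix $w\in S_n$. From now on, $t$, $h$, $\delta$ and the quadrants refer to $w$ when they have no subscript.

\begin{definition}\label{def:shape}
The \emph{shape} of a node $z$ is the Young diagram
\[\lambda(z)=\{(i,j)\in\mathbb Z_{>0}^2\mid\text{no node $z'$ has $h(z')<i$ and $\delta(z',z)\leq j$}\}.\]
Let $\kappa(w)$ be the maximum over $z$ of the number of partitions contained in $\lambda(z)$.
\end{definition}

The corners $(0,0)$ and $(n,n)$ have $h=0$, and their slacks to $z$ are $|\sA(z)|$ and $|\sD(z)|$. Put $g=\min(r,s,n-r,n-s)$, so that $h(z)+\min(|\sA(z)|,|\sD(z)|)=g$. Taking $z'$ to be $z$ or a corner shows that
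\begin{equation}\label{eqn:box}
(i,j)\in\lambda(z)\quad\Longrightarrow\quad i\leq h(z)\ \text{ and }\ j<g-h(z).
\end{equation}

\begin{example}
For $w=87436521$ and $z=(4,4)$, the shape is a column with two cells. It has three subdiagrams. Example~\ref{exp:SY} gives $\mu(w)=4$.
\end{example}

Let $Y_z=\{u\mid t_u(z)\geq t(z)\}$ and $J_z=M_{Y_z}$. Then $\mu(w)$ is the least number of generators of $M=\sum_zJ_z$. We have $J_z=0$ unless $\sA(z)$ and $\sD(z)$ are both nonempty. For such a node put
\[O_z=\{u\mid t_u(z)=t(z)-1\},\qquad e=\prod_{b\in\sB_u(z),\ c\in\sC_u(z)}(b-c).\]
The function $e$ is nonzero on each $\Gamma_u$ with $u\in O_z$.

\begin{lemma}\label{lem:phi}
Restriction to $O_z$ followed by division by $e$ is a surjection $\phi:J_z\to R_z(O_z)$. Its kernel $M_{Y_z\cup O_z}$ is contained in $\mm J_z$.
\end{lemma}
\begin{proof}
Put $p=|\sB(z)|+1$ and $q=|\sC(z)|+1$. Let $f_\rho$ be the Schur function $s_\rho$ of the alphabet
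\[x_1+\cdots+x_r-y_1-\cdots-y_s=\sB_u(z)-\sC_u(z).\]
If $\rho\supseteq q^p$, then $f_\rho$ vanishes on $Y_z$. Modulo $y$, these $f_\rho$ generate the basic ideal $I_{Y_z}$ \cite[Theorem~4.8]{RWY}. Hence they generate $J_z$. On $O_z$ the two alphabets have $p$ and $q$ letters, so (\ref{eqn:factor}) shows that $J_z$ restricts onto $eR_z(O_z)$.

In the same way, the kernel is generated by the $f_\rho$ with $\rho\supseteq(q+1)^{p+1}$. Expanding the Jacobi--Trudi determinant along its first row gives
\[s_\rho=\sum_{k\geq0}(-1)^ks_{(\rho_1+k)}\,s_{(\rho_2,\rho_3,\ldots)/1^k}.\]
Each partition that occurs in the skew factor is obtained by removing a vertical strip from $(\rho_2,\rho_3,\ldots)\supseteq(q+1)^p$. So it contains $q^p$, and $f_\rho\in\mm J_z$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\mu(w)\leq n^3\kappa(w)$.
\end{proposition}
\begin{proof}
Fix $z$ with $J_z\neq0$. Let $Y$ be the intersection of the $Y_{z'}$ with $h(z')<h(z)$, and put $R=R_z(O_z\cap Y)$. We bound $\dim R/\mm R$ using Lemma~\ref{lem:vanish}.

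Taking $z'=z$ and $z'=(0,0)$ shows that $s_\nu\in\mm R$ unless $\nu$ has at most $h(z)+1$ rows, each shorter than $n$. Next, suppose that $\nu$ has a cell $(i,j)\notin\lambda(z)$ with $i\leq h(z)$. Then some $z'$ has $h(z')<i$ and $\delta(z',z)\leq j$. Every $u\in O_z\cap Y$ lies in $Y_{z'}$, so $h_u(z')<i$ and $\delta_u(z',z)<j$. Hence $s_\nu\in\mm R$ in this case too. At most $n\kappa(w)$ partitions remain.

An element in the kernel of $J_z\to R$ vanishes on $(Y_z\cup O_z)\cap Y$. By Lemma~\ref{lem:phi} it lies in $\mm J_z+M_Y$. So $J_z$ is spanned by $n\kappa(w)$ elements modulo
\[\mm M+\sum_{h(z')<h(z)}J_{z'}.\]
There are fewer than $n^2$ nodes with $J_z\neq0$, and induction on $h(z)$ finishes the proof.
\end{proof}

This argument is valid over $\mathbb Z$. Since lower bounds over $\QQ$ imply lower bounds over $\mathbb Z$, all our type $A$ results also hold for integral cohomology.

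\begin{lemma}\label{lem:coefficients}
Let $J_z\neq0$ and $\delta(z',z)\geq1$. If $\sum_\nu a_\nu s_\nu$, with $a_\nu\in S$, vanishes on $O_z\cap Y_{z'}$, then $a_\nu(0)=0$ for all $\nu\subseteq\lambda(z)$.
\end{lemma}
\begin{proof}
The number $\theta=\delta_u(z',z)+h_u(z)-h_u(z')$ is nonnegative and does not depend on $u$. Let $v$ be the least permutation with $h_v(z)=g$. Its four quadrants at $z$ are increasing, and its rank function is
\[t_v(z')=\min\{r',\ s',\ t_v(z)+(r'-r)_++(s'-s)_+\}.\]
So $h_v(z')=0$ or $\delta_v(z',z)=0$, and therefore $h_v(z')=(g-\theta)_+$. If this is positive, Lemma~\ref{lem:Q} gives $\sB_v(z')\subseteq\sB_v(z)$ and $\sC_v(z')\subseteq\sC_v(z)$. We can thus choose $g$ disjoint pairs of points in $\sB_v(z)\times\sC_v(z)$, numbered $1,\ldots,g$, such that the pairs with number greater than $\theta$ lie in $\sB_v(z')\times\sC_v(z')$.

For $K\subseteq\{1,\ldots,g\}$, obtain $u_K$ from $v$ by exchanging the pairs whose numbers are not in $K$. Then
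\[h_{u_K}(z)=|K|,\qquad h_{u_K}(z')\leq\#\{k\in K\mid k>\theta\}.\]
Put $b=h(z)+1$. A partition $\rho\subseteq\lambda(z)$ corresponds to the set $K=\{k_1>\cdots>k_b\}$ with $k_l=\rho_l+b+1-l$, which lies in $\{1,\ldots,g\}$ by (\ref{eqn:box}). If $l=h(z')+1\leq b$, then $\rho_l<\delta(z',z)$, and so $k_l\leq\theta$. Hence at most $h(z')$ elements of $K$ exceed $\theta$. This shows that $u_K\in O_z\cap Y_{z'}$.

Now give both points of the $k$th pair the weight $\xi_k$, and give all other points the weight $0$. This defines a subspace of $\bigcap_K\Gamma_{u_K}$. On it, the hypothesis reads
\[\sum_\nu a_\nu(\xi)\,s_\nu(\xi_k:k\in K)=0\]
for all the sets $K$ above. These sets are the fixed points of the Schubert variety of shape $\lambda(z)$ in the Grassmannian of $b$-planes in $\mathbb C^g$. So the class $\sum a_\nu s_\nu$ vanishes in the equivariant cohomology of that variety, and $\sum a_\nu(0)s_\nu$ vanishes in its ordinary cohomology. There the $s_\nu$ with $\nu\subseteq\lambda(z)$ form a basis, and the others are zero.
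\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
It remains to prove $\kappa(w)\leq\mu(w)$. Since $I_w\neq0$, we may assume $\kappa(w)>1$. Choose $z$ attaining $\kappa(w)$. If $\delta(z',z)=0$, then $\lambda(z')\supseteq\lambda(z)$ by (\ref{eqn:triangle}). So we may assume that $\delta(z',z)\geq1$ for all $z'\neq z$. By (\ref{eqn:box}), $J_z\neq0$.

For $f\in J_z$, write $\phi(f)=\sum a_\nu s_\nu$ and put $\psi(f)=(a_\nu(0))_{\nu\subseteq\lambda(z)}$. By Lemma~\ref{lem:coefficients}, $\psi$ is well defined and vanishes on $J_z\cap J_{z'}$ for each $z'\neq z$. By distributivity it vanishes on $J_z\cap\sum_{z'\neq z}J_{z'}$. So it extends to $M$, by zero on the other $J_{z'}$. The extension kills $\mm M$, and it maps onto $\QQ^{\kappa(w)}$ by Lemma~\ref{lem:phi}.
\end{proof}

\section{Inflations}\label{sec:inflations}

\begin{definition}
A \emph{$k$-configuration} at $z$ consists of $k$-element sets
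\[\sA_1,\sA_2\subseteq\sA(z),\qquad\sB_0\subseteq\sB(z),\qquad\sC_0\subseteq\sC(z),\qquad\sD_1,\sD_2\subseteq\sD(z)\]
such that $\sB_0$ is left of $\sA_1$ and above $\sD_2$, while $\sC_0$ is right of $\sD_1$ and below $\sA_2$.
\end{definition}

\begin{lemma}\label{lem:config}
A $4d$-configuration contains a $d$-inflation of a pattern in \textup{(\ref{eqn:four})}. If $\sD_1=\sD_2$, the pattern is $4231$ or $35142$.
\end{lemma}
\begin{proof}
Two disjoint sets of numbers of even sizes have halves of which one lies entirely below the other, as one sees by comparing medians. Apply this to the positions of $\sB_0$ and $\sA_2$, the values of $\sC_0$ and $\sA_1$, the values of $\sB_0$ and $\sD_1$, and the positions of $\sC_0$ and $\sD_2$. Then shrink all six sets to size $d$.

If $\sA_1$ or $\sA_2$ is both right of $\sB_0$ and above $\sC_0$, keep only that set and give it both names. Otherwise $\sA_2$ is left of $\sB_0$ and $\sA_1$ is below $\sC_0$, and we say that \emph{$\sA$ is split}. Similarly, either one of $\sD_1,\sD_2$ is both left of $\sC_0$ and below $\sB_0$, or \emph{$\sD$ is split}, with $\sD_1$ above $\sB_0$ and $\sD_2$ right of $\sC_0$. The resulting patterns are:
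\[\begin{array}{l|l|l}
\text{split}&\text{blocks from left to right}&\text{pattern}\\ \hline
\text{neither}&\sB_0\ \sA_1\ \sD_1\ \sC_0&4231\\
\sA&\sA_2\ \sB_0\ \sA_1\ \sD_1\ \sC_0&35142\\
\sD&\sB_0\ \sA_1\ \sD_1\ \sC_0\ \sD_2&42513\\
\text{both}&\sA_2\ \sB_0\ \sA_1\ \sD_1\ \sC_0\ \sD_2&351624
\end{array}\]
When $\sD_1=\sD_2$, this set is left of $\sC_0$ and below $\sB_0$, so $\sD$ is not split.
\end{proof}

Conversely, the table turns any $d$-inflation of these patterns into a $d$-configuration at some node $z$. To \emph{sort} the inflation, exchange the points of $\sA_2$ with those of $\sA_1$ if $\sA$ is split, and those of $\sD_1$ with those of $\sD_2$ if $\sD$ is split. This gives a permutation $w'\leq w$ with $t_{w'}(z)=t(z)$. It contains a $d$-inflation of $4231$ with one block in each quadrant of $z$.

\begin{lemma}\label{lem:lower}
If $d=d(w)\geq1$, then $\mu(w)\geq\binom{2d}{d-1}$.
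\end{lemma}
\begin{proof}
In the sorted inflation, match the blocks $4$ and $1$ into $d$ \emph{outer} pairs, and the blocks $2$ and $3$ into $d$ \emph{inner} pairs. Obtain $u(U,V)$ from $w'$ by exchanging a set $U$ of outer pairs and a set $V$ of inner pairs. These permutations form a parabolic coset, and one descends in it by enlarging $U$ or shrinking $V$.

Exchanging one pair of each kind turns $4231$ into $1324$, which is lower. So $u(U,V)\leq w$ if $|V|\leq|U|$. If $|V|>|U|$, then $u(U,V)$ violates the rank condition at $z$. The minimal elements that are not below $w$ are therefore those with $|V|=|U|+1$. There are $\binom{2d}{d-1}$ of them, and Theorem~\ref{thm:local} applies.
\end{proof}

Call $z$ \emph{$\Delta$-bounded} if some node $z'$ has $h(z')\leq\Delta$ and $\delta(z',z)\leq\Delta$. The next lemma is an approximate form of the pattern criterion of \cite{GR}.

\begin{lemma}\label{lem:halving}
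Let $k\geq1$ and $\Delta=k\lceil3+\log_{3/2}n\rceil$. If $z=(r,s)$ is not $\Delta$-bounded, then one of the following exists:
\begin{enumerate}
\item[(i)] a $k$-configuration at $z$ in which $\sD_1$ consists of the $k$ leftmost, and $\sD_2$ of the $k$ lowest, points of $\sD(z)$;
\item[(ii)] a $k$-configuration at some node in which $\sD_1=\sD_2$ and $\sA_1$ lies in the first $r$ positions.
\end{enumerate}
\end{lemma}
\begin{proof}
The corner nodes show that $|\sA(z)|,|\sD(z)|>\Delta$. Moving $z$ down past the $\Delta$ highest points of $\sA(z)$ gives a node of slack $\Delta$. Hence
\begin{equation}\label{eqn:high}
\text{the $\Delta$ highest points of $\sA(z)$ lie above $k$ points of $\sC(z)$.}
\end{equation}
Choose $r_1$ so that exactly $k$ points of $\sA(z)$ have position greater than $r_1$. Choose $s_1$ so that exactly $k$ points of $\sD(z)$ have value at most $s_1$. If $|\sB(r_1,s_1)|\geq k$, we obtain the sets $\sB_0,\sA_1,\sD_2$ for (i). If the same holds after interchanging positions and values, we also obtain $\sC_0,\sA_2,\sD_1$.

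Suppose that $|\sB(r_1,s_1)|<k$. We move a node $z^*=(r^*,s^*)$, starting from $(r_1,s)$. Let $\sA^*,\sB^*,\sC^*,\sD^*$ be its quadrants among the points in the first $r$ positions. Initially $|\sC^*|=k$. There are two moves:
\begin{itemize}
\item decrease $r^*$ just past $k$ points of $\sA^*$, or to $0$ if there are fewer;
\item increase $s^*$ just past $k$ points of $\sD^*$, or to $n$ if there are fewer.
\end{itemize}
Each move adds at most $k$ points to $\sC^*$. As long as $|\sB^*|\geq3k$ and some move removes at least a third of $\sB^*$, make that move. This happens at most $\log_{3/2}n$ times, so at the end $|\sC^*|\leq\Delta-k$.

Assume that we end with $|\sB^*|<3k$. The node $z'=(r^*,\min(s^*,s_1))$ has $|\sB(z')|<3k$, because $\sB(z')$ is either $\sB^*$ or a subset of $\sB(r_1,s_1)$. Also
\[\delta(z',z)=|\sC(z')|-|\sC(z)|\leq|\sC^*|+k\leq\Delta.\]
This contradicts the hypothesis on $z$.

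So we end with $|\sB^*|\geq3k$, and each move would keep more than two thirds of $\sB^*$. Let $\sB_0$ consist of $k$ points that survive both moves. Let $\sA_1$ and $\sD_1=\sD_2$ be the sets that the two moves would pass. At most $|\sC^*|$ points of $\sA(z)$ have position greater than $r^*$. So (\ref{eqn:high}) provides $\sA_2\subseteq\sA(z)\cap\sA^*$ and $\sC_0\subseteq\sC(z)$. This is a configuration at $z^*$ as in (ii).

In the remaining case we argue in the same way with positions and values interchanged. Then $\sA_1\subseteq\sA(z)$, so (ii) holds again.
\end{proof}

\begin{proposition}\label{prop:dyadic}
For each $k\geq3$ there is a permutation $w$ of size $4^k+O(2^k)$ with $d(w)\leq1$ and $\mu(w)\geq\binom{2^k+k-2}{k-2}$.
\end{proposition}
\begin{proof}
Let $w$ be the permutation formed by the following points of the plane.
\begin{itemize}
\item For $0\leq l<k$ and each odd multiple $a$ of $2^l$ with $-2^l\leq a<2^k$, take the point with value $a$ and position $a'=a+2^{l+1}$. We identify it with the interval $(a,a')$ and call $l$ its \emph{layer}.
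\item For $0\leq j<2^k$, take $2^k$ \emph{diagonal} points $(\tau,\tau)$ with $j<\tau<j+1$.
\item Take a decreasing \emph{tail} of $2^k$ points, right of and below all the others.
\end{itemize}

Each pattern in (\ref{eqn:four}) contains $312$. In an occurrence of one of these patterns, only the last entry of $4231$ can lie in the tail. So a $d$-inflation gives a $d$-inflation of $312$ outside the tail. Let $\tau$ be the position of a point in the block $3$. The points of the blocks $1$ and $2$ are intervals containing $\tau$, so their layers are distinct. Each interval in block $1$ starts before and ends before each interval in block $2$. Therefore the interval of least layer $l$ contains an endpoint of each of the $d$ intervals in the other block. These $d$ endpoints are distinct multiples of $2^{l+1}$, and an interval of layer $l$ contains only one such multiple. Hence $d(w)\leq1$.

We describe nodes by real thresholds, and take $z=(2^k,0)$. Then $\sA(z)$ consists of the first interval of each layer, $\sD(z)$ consists of the last interval of each layer, and $\sC(z)$ is the tail. Let $z'=(\rho,\sigma)$ satisfy $\delta(z',z)\leq k-2$. By Lemma~\ref{lem:Q}, $\sA(z')$ meets $\sA(z)$ and $\sD(z')$ meets $\sD(z)$. So $\sigma<2^k$ and $\sC(z')$ contains the tail.

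Suppose that $|\sB(z')|<2^k$. Put $\rho'=\min(\rho,2^k)$ and $\sigma'=\max(\sigma,0)$. The diagonal points show that $(\sigma',\rho']$ contains at most one integer. Hence at least $k-1$ layers contain an interval $(a,a')$ with $a\leq\sigma'$ and $a'>\rho'$. Such a point lies in $\sA(z)\setminus\sA(z')$, in $\sD(z)\setminus\sD(z')$ or in $\sC(z')\setminus\sC(z)$. Lemma~\ref{lem:Q} now gives $\delta(z',z)\geq k-1$, a contradiction.

So $h(z')\geq2^k$ whenever $\delta(z',z)\leq k-2$. That is, $\lambda(z)$ contains a $2^k\times(k-2)$ rectangle. Apply Theorem~\ref{thm:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound take $k=4(d(w)+1)$ in Lemma~\ref{lem:halving}. By Lemma~\ref{lem:config}, every node is $\Delta$-bounded. So no shape contains the cell $(\Delta+1,\Delta)$, and a subdiagram of a shape is determined by its first $\Delta$ rows and first $\Delta$ columns. Thus $\kappa(w)\leq n^{2\Delta}$, and Proposition~\ref{prop:upper} applies. Finally, the permutations of Proposition~\ref{prop:dyadic} have $\mu(w)\geq2^{k^2-O(k\log k)}$ and $\log_2n=2k+o(1)$.
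\end{proof}

\section{The other classical types}\label{sec:classical}

\subsection{Signed permutations}
By Section~\ref{sec:local}, $\mu$ depends only on the action of $W$ on $\mathfrak t$, so types $B$ and $C$ agree. We take $G=Sp_N$ or $SO_N$, where $N=2n$. Then $W$ consists of the $u\in S_N$ that commute with $i\mapsto\bar i=N+1-i$, where in type $D$ the number of $i\leq n$ with $u(i)>n$ must be even. We have $x_{\bar i}=-x_i$ and $y_{\bar i}=-y_i$. Nodes, quadrants, $t$, $h$ and $\delta$ are those of $u$ as an element of $S_N$, and Lemmas~\ref{lem:vanish}, \ref{lem:config} and~\ref{lem:halving} still apply.

Each point $P$ has a \emph{mirror} $\bar P$. A set of points is \emph{free} if it does not contain both a point and its mirror. Whenever we rearrange a free set, we rearrange its mirror accordingly. If a free set is divided into parts, the rearrangements within the parts form a parabolic coset. Its coset order is the product of the Bruhat orders on the patterns of the parts. In particular, lowering the pattern of a free set lowers the element of $W$.

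A node $z=(r,s)$ and its mirror $(N-r,N-s)$ give the same rank condition, and mirroring preserves $h$ and $\delta$. Call $z$ \emph{outer} if $r\leq n\leq s$, and \emph{inner} if $0<r,s<n$. Every node with a nontrivial condition is outer or inner, up to mirroring.

For an inner node $z=(p,q)$, the positions in $(p,N-p]$ and the values in $(q,N-q]$ are \emph{middle}. Let $z^\circ=(p,N-q)$, which is outer. Put $\sM_u=\sB_u(z^\circ)$, and let $\sF_u$ be the set of points with middle position and middle value. Write $m_u=|\sM_u|$ and $2f_u=|\sF_u|$. Counting the points with middle values gives
\begin{equation}\label{eqn:count}
t_u(z)+m_u-f_u=p+q-n.
\end{equation}

We use the following description of Bruhat order \cite[Theorems~8.1.8 and~8.2.8]{BjornerBrenti}. In types $B$ and $C$, we have $u\leq w$ exactly when $t_u\geq t_w$ at all nodes. In type $D$ there is an additional \emph{parity condition}: at each inner node with $f_u=f_w=0$ and $m_u=m_w$, the numbers $|\sB_u(n,N-q)|$ and $|\sB_w(n,N-q)|$ must have the same parity.

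Fix $w$. An inner node is \emph{critical} if $f\geq1$, the points with position $p$ and with value $q$ lie in $\sA(z)$, and the points with position $p+1$ and with value $q+1$ lie in $\sD(z)$. If $f=0$, the rank condition at $z$ follows from the one at $z^\circ$ by (\ref{eqn:count}). If $z$ fails to be critical for another reason, an adjacent node $z'$ has $\delta(z',z)=0$. Therefore the rank conditions at outer and critical nodes imply all the others.

\begin{definition}\label{def:obstruction}
A \emph{$d$-obstruction} in $w$ is any one of the following.
\begin{enumerate}
\item[(O1)] A free $d$-inflation of a pattern in (\ref{eqn:four}), regarded as a configuration at a node $z$, such that sorting it (and its mirror) preserves $t(z)$.
\item[(O2)] A critical node with $m\geq d$ and $f\geq d$.
\item[(O3)] An inner node $z=(p,q)$, which in types $B$ and $C$ must be critical, together with $d$-element sets $\sA_1,\sA_2\subseteq\sA(z)$, $\sE$ and $\sE'$ such that:
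\begin{itemize}
\item $\sA_2$ equals $\sA_1$, or is left of and above it;
\item $\sE$ is left of $\sA_1$ and has values in $(n,N-q]$;
\item $\sE'$ is below $\sA_2$ and has positions in $(n,N-p]$.
\end{itemize}
\end{enumerate}
\end{definition}

\subsection{Obstructions force many relations}

\begin{proposition}\label{prop:BCDlower}
If $w$ has a $d$-obstruction, then it has a pattern $\pi$ of the same type, of size at most $6d+O(1)$, with $\mu(\pi)\geq2^{d/2-O(1)}$.
\end{proposition}
\begin{proof}
We may assume that $d$ is large. Let $\pi$ consist of the following points and their mirrors. In (O1) and (O3) keep the named sets, and in (O2) keep $d$ points of $\sM$ and $d$ mirror pairs of $\sF$. In (O2), and in (O3) for types $B$ and $C$, also keep the points that make $z$ critical. In type $D$, keep one more pair if that is needed to make $\pi$ even. It is not needed in (O3), where $\pi$ has $2d$ negative entries. The obstruction persists in $\pi$, so we rename $\pi$ as $w$.

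\smallskip
\emph{Case \textup{(O1)}.} Define $u=u(U,V)$ as in Lemma~\ref{lem:lower}. Again $u\leq w$ if $|V|\leq|U|$. Because of its mirror, each exchange changes $t(z)$ by $1$ or $2$. So $u\not\leq w$ if $|V|>2|U|$.

Put $j=\lfloor d/5\rfloor$. Each of the $\binom dj\binom d{2j+1}$ pairs $(U,V)$ with $|U|=j$ and $|V|=2j+1$ lies above a minimal pair $(U',V')$ with $u(U',V')\not\leq w$. Here $U'\supseteq U$, $V'\subseteq V$ and $|V'|>|U'|$. So $|U'|\leq2j$ and $|V'|>j$. A given $(U',V')$ therefore lies below at most $\binom{2j}j\binom dj$ of the pairs $(U,V)$. By Theorem~\ref{thm:local},
\[\mu(w)\geq4^{-j}\binom d{2j+1}\geq2^{d/2-O(1)}.\]

\smallskip
\emph{Triples.} In the other cases we use free triples of points. Each triple has one position at most $p$, one middle position and one position greater than $N-p$. It likewise has one value at most $q$, one middle value and one value greater than $N-q$. A triple with pattern $\tau\in S_3$, together with its mirror, contributes to $t(z)$ the number of $i\in\{1,3\}$ with $\tau(i)=i$.

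In (O2), form triples $\{b,a,\bar b'\}$ with $b,b'\in\sM$ and $a\in\sF$. There are $\lfloor d/2\rfloor$ such triples with free union, and each has pattern $321$. Let $\mathcal U$ be the set of elements obtained by changing each of them to $231$ or $312$.

In (O3), first exchange $\sA_2$ with $\sA_1$ if they differ. This lowers $w$ and gives points $a_1,\ldots,a_d\in\sA(z)$ that are right of $\sE=\{e_i\}$ and above $\sE'=\{e_i'\}$. The triples $\{e_i,e_i',\bar a_i\}$ have pattern $213$. To \emph{switch} a triple is to change it to $132$. For $i\neq j$, the free set
\[e_i,\ a_j,\ \bar e_j',\ e_i',\ \bar a_i,\ \bar e_j\]
has pattern $426153$. Switching the triples $i$ and $j$ changes this pattern to $132546$, which is lower. Let $\mathcal U$ be the set of elements obtained by switching an even number of triples.

In both cases, every $u\in\mathcal U$ satisfies $u\leq w$ and $t_u(z)=t(z)$. Moreover, lowering any triple of $u$ increases $t_u(z)$.

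\smallskip
\emph{Case \textup{(O3)} in type $D$.} Here $m=f=0$. A switch preserves this and changes $|\sB(n,N-q)|$ by one. So an element with an odd number of switched triples violates the parity condition. If we lower one of its triples to $123$, the result lies below an element of $\mathcal U$. Hence these $2^{d-1}$ elements are minimal, and Theorem~\ref{thm:local} applies.

\smallskip
\emph{The remaining cases.} Now $z$ is critical. Before forming the triples, we lower $w$ so that it contains the points $(p,q)$ and $(p+1,q+1)$. We use at most four exchanges of inversions, each of which preserves $t(z)$.
\begin{itemize}
\item Exchange the points with position $p$ and with value $q$, if they differ.
\item If the point in position $p+1$ is not in $\sF$, its value exceeds $N-q$. Exchange it with a point of $\sF$.
\item In type $D$, if that point now has value $N-q$, exchange it with a point of $\sF$ other than its mirror. This is possible because we are in case (O2).
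\item Exchange the point in position $p+1$ with the point of value $q+1$, if they differ. In types $B$ and $C$ the two may be mirrors, and that exchange also lowers $w$.
\end{itemize}
We form the triples from points that these exchanges leave alone, which loses only $O(1)$ of them. So $|\mathcal U|\geq2^{d/2-O(1)}$.

Enlarge the coset by the exchange of $(p,q)$ and $(p+1,q+1)$. For $u\in\mathcal U$, let $u^+$ be the result of this exchange. It violates the rank condition at $z$. One lower cover of $u^+$ in the coset is $u$. Any other lower cover comes from exchanging an inversion in a triple, and this increases $t(z)$. So that inversion, or its mirror, has one point in $\sB_u(z)$ and one in $\sC_u(z)$. With $(p,q)$ and $(p+1,q+1)$ it forms the pattern $4231$ in $u$ and the pattern $1324$ in the lower cover. The lower cover is therefore below $u\leq w$. Thus each $u^+$ is minimal, and $\mu(w)\geq|\mathcal U|$ by Theorem~\ref{thm:local}.
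\end{proof}

\subsection{Few relations in the absence of obstructions}

\begin{lemma}\label{lem:bounded}
Suppose that $w$ has no $d$-obstruction. There is a $\Delta$ with $d\leq\Delta=O(d\log N)$ such that all outer nodes and all critical nodes are $\Delta$-bounded. In type $D$, all inner nodes are $\Delta$-bounded too.
\end{lemma}
\begin{proof}
Take $k$ to be a large constant multiple of $d$, and let $\Delta_0$ be the bound of Lemma~\ref{lem:halving} for $S_N$. Let $z=(r,s)$ be outer or inner, and suppose that it is not $\Delta_0$-bounded. Lemmas~\ref{lem:halving} and~\ref{lem:config} give an inflation. Shrink its blocks to size $d$ by repeated splitting at medians, so that any two of the blocks and their mirrors are separated both in position and in value. The inflation is then free.

We record when sorting can change $t$ at a node whose first coordinate is at most $n$. Sorting $\sA$ cannot, since its mirror lies to the right of the node. Sorting $\sD$ can only if $\bar\sD_2$ meets the quadrant $\sB$ and $\bar\sD_1$ meets the quadrant $\sC$.

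In case (ii) of Lemma~\ref{lem:halving}, $\sD$ is not split. If $\sA$ is split, move the node left to the last position of $\sA_1$, which is at most $n$. Either way we obtain (O1). So we are in case (i), and $\sD$ is split. If $z$ is outer, the values in $\bar\sD_2$ are at most $N-s\leq s$, and we obtain (O1) again. This proves that all outer nodes are $\Delta_0$-bounded.

Now let $z=(p,q)$ be inner and not $\Delta$-bounded, where $\Delta=\Delta_0+k$. The nodes $(p,n)$ and $(n,q)$ are $\Delta_0$-bounded, so their slacks to $z$ exceed $k$. These slacks count the points of $\sD(z)$ with value at most $n$ and with position at most $n$, respectively. Hence $\sD_2$ has values in $(q,n]$ and $\sD_1$ has positions in $(p,n]$.

If $\bar\sD_2$ is right of $\sA_1$, move the node left to the last position of $\sA_1$ to obtain (O1). If $\bar\sD_1$ is above $\sA_2$, move it down to the highest value of $\sA_2$ to obtain (O1). So $\sE=\bar\sD_2$ is left of $\sA_1$, and $\sE'=\bar\sD_1$ is below $\sA_2$. This is (O3) if $z$ is critical or the type is $D$.
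\end{proof}

We now need geometric replacements for Lemma~\ref{lem:phi}. Write $E_\bullet$ for a point of $G/B$, and $F_j$ for the span of the last $j$ basis vectors of $\mathbb C^N$. The class $\sigma_u^T$ is that of the closure of the opposite cell of $u$. On this cell, $\dim(E_r\cap F_{N-s})=|\sB_u(r,s)|$. For $r\leq n$ and $c\geq1$, put
\[Z(r,s,c)=\{(V,E_\bullet)\mid V\subseteq E_r\cap F_{N-s},\ \dim V=c\}.\]
It is a bundle over the variety of isotropic $c$-planes in $F_{N-s}$. The fiber, if it is not empty, is isomorphic to a smooth Schubert variety in $G/B$. So the homology of the fiber is generated over $\QQ[x]$ by its fundamental class. We define $Y_z\subseteq W$ as in Section~\ref{sec:shape}.

\begin{lemma}\label{lem:near}
For every node $z$, we have $\mu(Y_z)\leq N^{h(z)+1}$.
\end{lemma}
\begin{proof}
By mirroring we may assume $r\leq s$. Inversion in $W$ interchanges $x$ and $y$, so it preserves $\mu$. Using it together with mirroring, we may also assume $r\leq n$. Put $c=h(z)+1$.

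The variety $Z(r,s,c)$ maps properly onto the union of the opposite cells indexed by $W\setminus Y_z$. So its rational Chow group maps onto $I_{Y_z}$. Its base is a union of at most $N^c$ opposite Schubert cells of an isotropic Grassmannian, and the bundle is trivial over each cell. Hence the Chow group is generated over $\QQ[x]$ by at most $N^c$ classes.
\end{proof}

A \emph{stratum} at an outer node $z$ is a level set of $u\mapsto t_u(z)$ on which $\sB_u(z)\neq\emptyset$. A \emph{stratum} at an inner node $(p,q)$ is a double coset for the stabilizers in $W$ of $\{1,\ldots,q\}$ and $\{1,\ldots,p\}$. Such a double coset is determined by $t_u(z)$, $m_u$ and, in type $D$, a parity. So there are $N^{O(1)}$ strata in all.

\begin{lemma}\label{lem:strata}
Let $Y$ be a lower set and $O$ a stratum at $z$. Suppose that $Y\setminus O$ is a lower set. Then the $S$-module $M_{Y\setminus O}/M_Y$ is isomorphic to a ring of functions on $O\cap Y$. If $z$ is outer, this ring is $R_z(O\cap Y)$. If $z$ is inner, it is generated by at most two elements as a module over the ring generated by $R_z(O\cap Y)$ and $R_{z^\circ}(O\cap Y)$.
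\end{lemma}
\begin{proof}
Let $\Omega$ be the union of the opposite cells indexed by $O$. We claim that $\Omega$ is smooth, and that $H_T^*(\Omega)$ has the generators described in the statement.

Suppose that $z$ is outer. Then $F_{N-s}$ is isotropic, so $Z(r,s,c)$ is a smooth bundle over a Grassmannian. By the Leray--Hirsch theorem, its equivariant cohomology is generated by $S$ and the Chern classes of $V$. For $c=|\sB_u(z)|$, the variety $\Omega$ is an open subset of it, and $V$ has weights $\sB_u(z)$ at the fixed point $u$. Restriction to $\Omega$ is surjective, because the cohomology of $\Omega$ is spanned by algebraic cycles.

Suppose that $z$ is inner. Then $\Omega$ is a flag bundle over an orbit of the stabilizer of $F_q$ on the isotropic $p$-planes. The filtration $F_q\subset F_q^\perp$ cuts $E_p$ into three graded pieces, with weights $\sM_u$, $\sB_u(z)\setminus\sM_u$ and $\sA_u(z)$. These pieces exhibit the orbit as an affine bundle over a flag variety of the Levi subgroup. So $H_T^*(\Omega)$ is generated by $S$, their Chern classes and, in type $D$, an Euler class whose square is a polynomial in the other generators. This proves the claim.

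By Poincar\'e duality on $\Omega$ and the self-intersection formula, the restrictions to $O$ of the classes $\sigma_u^T$ with $u\in O$ span $eH_T^*(\Omega)$. Here $e$ is the Euler class of the normal bundle, which is nonzero at every fixed point. Among these classes, those with $u\notin Y$ vanish on $Y$, and the others form a basis of $M_{Y\setminus O}/M_Y$. Hence this quotient is isomorphic to the restriction of $H_T^*(\Omega)$ to $O\cap Y$.
\end{proof}

\begin{proposition}\label{prop:BCDupper}
If $w$ has no $d$-obstruction, then $\mu(w)\leq N^{O(d\log N)}$.
\end{proposition}
\begin{proof}
Take $\Delta$ from Lemma~\ref{lem:bounded}, and let $Y_0$ be the intersection of the $Y_{z'}$ with $h(z')\leq\Delta$. Lemma~\ref{lem:near} gives $\mu(Y_0)\leq N^{O(\Delta)}$.

We pass from $Y_0$ to $\{u\mid u\leq w\}$ by removing strata one at a time. For each outer or critical node $z$, remove the strata at $z$ on which $t_u(z)<t(z)$, in decreasing Bruhat order. What remains is the set of $u$ that satisfy all the rank conditions. In type $D$, then remove the strata that violate the parity condition at each inner node with $f=0$. At every step the remaining set is a lower set. For the last steps this follows from the description of Bruhat order: if $u\leq u'$ both satisfy all the rank conditions and $u$ violates the parity condition at $z$, then so does $u'$. It suffices to show that each quotient in Lemma~\ref{lem:strata} has $N^{O(\Delta)}$ generators.

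Let $z$ be a $\Delta$-bounded node, with $h(z'),\delta(z',z)\leq\Delta$. Let $O'\subseteq Y_0$ be a set on which $t_u(z)\leq t(z)+\Delta$. Every $u\in O'$ has $h_u(z')\leq\Delta$ and $\delta_u(z',z)\leq2\Delta$. By Lemma~\ref{lem:vanish}, $R_z(O')$ is spanned modulo $\mm$ by the $s_\nu$ for which $\nu$ fits in an $N\times N$ square and omits the cell $(\Delta+1,2\Delta+1)$. So $R_z(O')$ has $N^{O(\Delta)}$ generators as an $S$-module.

Each removed stratum lies at a $\Delta$-bounded node $z$ and has $t_u(z)\leq t(z)$. So this bound applies to $R_z$. When $z$ is inner we also need it for $R_{z^\circ}$, and for that it suffices to show $m_u\geq m-d$. Since there is no obstruction (O2), we have $m<d$ or $f<d$. In the first case the inequality is trivial. In the second, (\ref{eqn:count}) gives
\[m_u\geq p+q-n-t(z)=m-f>m-d.\qedhere\]
\end{proof}

\section{Conclusion of the proofs}\label{sec:conclusion}

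\begin{proof}[Proof of Theorem~\ref{thm:main}]
In type $A$, if $d(w)$ is bounded on $\mathcal P$, then Theorem~\ref{thm:A} gives (1). Otherwise, for arbitrarily large $d$, the class contains a permutation of size at most $6d$ that is a $d$-inflation of a pattern in (\ref{eqn:four}). Theorem~\ref{thm:A} then gives (2).

In the other types, if there is a $d$ such that no member of $\mathcal P$ has a $d$-obstruction, then Proposition~\ref{prop:BCDupper} gives (1). Otherwise Proposition~\ref{prop:BCDlower} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By (\ref{eqn:box}), $\kappa(w)\leq2^{n/2}$. So the upper bound follows from Proposition~\ref{prop:upper}.

For a random $w\in S_n$, the variable $t(r,s)$ is hypergeometric with mean $rs/n$. Hoeffding's inequality \cite{Hoeffding} bounds the probability of a deviation greater than $2\sqrt{n\ln n}$ by $2n^{-8}$. So with probability tending to $1$, no node has such a deviation.

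Take $z=(\lfloor n/2\rfloor,\lfloor n/2\rfloor)$ and any $z'=(\alpha n,\beta n)$. By symmetry assume $\alpha\leq\beta$. Then
\[h(z')+\delta(z',z)\geq\frac n4+n\Phi-O(\sqrt{n\log n}),\]
where $\Phi=\alpha+(\alpha-\frac12)_++(\beta-\frac12)_+-2\alpha\beta$. In the three cases $\beta\leq\frac12$, $\alpha\leq\frac12\leq\beta$ and $\frac12\leq\alpha$, the number $\Phi$ equals
\[\alpha(1-2\beta),\qquad 2(\tfrac12-\alpha)(\beta-\tfrac12),\qquad(2\alpha-1)(1-\beta),\]
respectively. So $\Phi\geq0$. Therefore $\lambda(z)$ contains the staircase $(L-1,\ldots,2,1)$ for some $L=n/4-O(\sqrt{n\log n})$. The number of subdiagrams of this staircase is the Catalan number $\frac1{L+1}\binom{2L}L$. Theorem~\ref{thm:kappa} gives the claim.

For a signed permutation $w$, let $w^+$ be the pattern of the free set $\sA(n,n)$. Consider the coset of rearrangements of this set. The mirror points do not affect the rank function at the nodes with $r,s\leq n$. So a rearrangement is below $w$ exactly when its pattern is below $w^+$. Theorem~\ref{thm:local} gives $\mu(w)\geq\mu(w^+)$. With probability tending to $1$, the size of $w^+$ is at least $n/2-\sqrt{n\log n}$. Given its size, $w^+$ is uniformly distributed, and the type $A$ case applies.
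\end{proof}

\begin{remark}
Outside type $A$, the patterns (\ref{eqn:four}) do not suffice. In type $C_n$ with $n=2p$, let $w$ fix $p$ and $\bar p$ and send every other $i$ to $\bar i$. Deleting two points leaves a decreasing permutation, so $w$ contains no large inflation of these patterns. Nevertheless, $(p,p)$ is an obstruction (O2) with $d=p-1$, and $\mu(w)$ is exponential in $n$. We do not know an analogue of Theorem~\ref{thm:kappa} in types $B$, $C$ and $D$, nor the exact growth rate for a random element of those types.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGR}
A.~Adams-Jessmore, S.~T.~Griffin, and T.~Ryan, \emph{Face rings and the cohomology of unions of Schubert varieties.} Preprint, 2026, arXiv:2611.15065.

\bibitem{AS}
P.~Adeyemo and F.~Sottile, \emph{Equivariant cohomology theories and the pattern map.} arXiv:1506.04411.

\bibitem{ALP}
E.~Akyildiz, A.~Lascoux, and P.~Pragacz, \emph{Cohomology of Schubert subvarieties of ${\rm GL}_n/P$.} J. Differential Geom. 35 (1992), 511--519.

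\bibitem{AF}
D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in algebraic geometry.} Cambridge University Press, 2024.

\bibitem{BB}
S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns.} Transform. Groups 8 (2003), 321--332.

\bibitem{BjornerBrenti}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups.} Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Borel}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts.} Ann. of Math. (2) 57 (1953), 115--207.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings.} Cambridge University Press, 1993.

\bibitem{GR}
V.~Gasharov and V.~Reiner, \emph{Cohomology of smooth Schubert varieties in partial flag manifolds.} J. London Math. Soc. (2) 66 (2002), 550--562.

\bibitem{GM}
M.~Goresky and R.~MacPherson, \emph{On the spectrum of the equivariant cohomology ring.} Canad. J. Math. 62 (2010), 262--283.

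\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables.} J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Macdonald}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials.} Second edition, Oxford University Press, 1995.

\bibitem{Pragacz}
P.~Pragacz, \emph{Enumerative geometry of degeneracy loci.} Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 413--454.

\bibitem{RWY}
V.~Reiner, A.~Woo, and A.~Yong, \emph{Presenting the cohomology of a Schubert variety.} Trans. Amer. Math. Soc. 363 (2011), 521--543.

\bibitem{SY}
A.~St.~Dizier and A.~Yong, \emph{Presenting the cohomology of a Schubert variety: Proof of the minimality conjecture.} arXiv:2209.02011.

\end{thebibliography}
\end{document}
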